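\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}

\title[Biharmonic functions in subdomains of a strip or a wedge]{Saint-Venant's principle and the Kondratiev--Oleinik estimate in subdomains of a strip or a wedge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that a self-equilibrated load may decay more slowly in a simply connected plane elastic body than in a straight strip containing the body. The corresponding question at a boundary point is whether a biharmonic function with zero Dirichlet data in a subdomain of a wedge must vanish as fast as in the wedge itself. By work of Kondratiev, Oleinik and their collaborators it must, if the aperture is at least $1.24\pi$. Using domains invariant under a dilation, we prove that their estimate fails for every convex wedge, for the half-plane, and for all re-entrant wedges close to it. We also prove that it holds for apertures of at least $10\pi/9$.
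\end{abstract}

\maketitle

\section{Introduction}

In 1966 James Knowles \cite{Knowles66} gave a quantitative form of Saint-Venant's principle for simply connected plane bodies of general shape, shortly after Toupin \cite{Toupin65} had treated cylinders. If a self-equilibrated load is applied at one end of the body, then the strain energy stored beyond distance $x$ from that end is $O(e^{-2dx})$, where $d$ is a numerical constant divided by the maximal width of the body. In terms of the Airy stress function, this is a theorem of Phragm\'en--Lindel\"of type for biharmonic functions which vanish, together with their gradient, on the lateral boundary.

For the straight strip of unit width the true rate is found by separation of variables. It is the real part
\[
\kappa = 4.2123\ldots
\]
of the first Papkovich--Fadle root of $\sin z+z=0$. The constant of Knowles is much smaller. It was improved by Flavin \cite{Flavin74} and by Oleinik and Yosifian \cite{OY78}, and $\kappa$ has been the benchmark for such estimates ever since, see \cite{Horgan89, HK83}. It is natural to ask whether $\kappa$ is in fact a valid rate for every body of width at most one. For the Dirichlet Laplacian the analogous statement is immediate from the maximum principle.

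The same question arises at a finite boundary point. In a wedge of aperture $\omega$, biharmonic functions of finite energy with zero Dirichlet data vanish at the vertex to an order $1+\delta(\omega)$, determined by a transcendental equation \cite{Kondratiev67, KMR01}. Kondratiev, Kop\'a\v{c}ek, Lekveishvili and Oleinik \cite{KKLO84}, see also \cite{KO83}, proved that the resulting estimate
\begin{equation}\label{eq:KO}
|u(x)|\leq C|x|^{1+\delta(\omega)}
\end{equation}
persists in every domain which meets the circles about the origin in arcs of opening at most $\omega$, provided that $1.24\pi\leq\omega\leq2\pi$. No regularity of the boundary is needed, and every subdomain of the wedge is admissible. To our knowledge it has remained undecided whether a lower bound on $\omega$ is needed at all, even among re-entrant angles.

Estimates of this kind continue to be of interest. Mayboroda and Maz'ya \cite{MM08} obtained \eqref{eq:KO} with $\omega=\pi$, $\delta(\pi)=1$, for convex domains of any dimension. Labourie, Lemenant and Nahon \cite{LLN26} have recently found a monotonicity formula at the exponent $3/2$ of the slit plane, and applied it to the regularity of Griffith cracks.

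We answer both questions in the negative. A strip with slightly corrugated, real-analytic walls carries a load further than the straight strip which contains it (Theorem~\ref{thm:SV}). There is an angle $\omega_*>\pi$ such that \eqref{eq:KO} fails, by a power of $|x|$, in some subdomain of every wedge of aperture $\omega<\omega_*$ (Theorems~\ref{thm:narrow} and~\ref{thm:perforated}). In the other direction, we prove \eqref{eq:KO} for $\omega\geq7\pi/6$ under the hypothesis of \cite{KKLO84}, and for $\omega\geq10\pi/9$ in subdomains of the wedge (Theorem~\ref{thm:wide}).

Our examples retain a discrete subgroup of the translations of the strip, or of the dilations of the wedge, so that the decay rate becomes a Floquet exponent \cite{Kuchment93}. Two mechanisms are at work. In the strip, and in wedges narrower than Moffatt's angle $\omega_0\approx146.3^\circ$ \cite{Moffatt64}, the leading solution oscillates. A corrugation tuned to this oscillation produces a parametric resonance, as in Hill's equation. For larger angles we instead pin the solution at a sparse geometric sequence of points. It changes sign at each of these scales, and emerges with a larger amplitude than it would have had otherwise. We do not determine the best Saint-Venant rate, nor the exact set of apertures in $[\omega_*,10\pi/9)$ for which \eqref{eq:KO} holds.

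\section{Preliminaries}

Let $\Omega$ be an open subset of the punctured unit disc. As usual $H^2_0(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in $H^2(\mathbb{R}^2)$. Its elements are continuous functions. By a \emph{solution} in $\Omega$ we mean a real function $u\in H^2_0(\Omega)$ such that $\Delta^2u$ belongs to $L^2(\Omega)$ and vanishes near the origin. For $0<\omega\leq2\pi$ let
\[
W_\omega=\{re^{i\theta}: r>0,\ |\theta|<\omega/2\},\qquad
\Sigma_\omega=\{(t,\theta): t\in\mathbb{R},\ |\theta|<\omega/2\}.
\]

For $b\geq0$ consider the operator
\[
\cL_b=\partial_t^4+2\partial_t^2\partial_\theta^2-2b^2\partial_t^2+(\partial_\theta^2+b^2)^2
\]
and its bilinear energy density
\[
\fa_b[w,\tilde w]=w_{tt}\tilde w_{tt}+2w_{t\theta}\tilde w_{t\theta}+2b^2w_t\tilde w_t+(w_{\theta\theta}+b^2w)(\tilde w_{\theta\theta}+b^2\tilde w).
\]
If $t=-\log r$, $u=rw(t,\theta)$ and $\tilde u=r\tilde w(t,\theta)$, then $\Delta^2u=r^{-3}\cL_1w$, and for test functions
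\begin{equation}\label{eq:transfer}
\int\Delta u\,\Delta\tilde u\,dx=\iint\fa_1[w,\tilde w]\,dt\,d\theta .
\end{equation}
The wedge $W_\omega$ thus corresponds to $\cL_1$ on $\Sigma_\omega$ or, after dividing $t$ and $\theta$ by $\omega$, to $\cL_\omega$ on $\Sigma_1$. Since $\cL_0=\Delta^2$, the second description includes the straight strip as the case $\omega=0$.

The function $e^{-\lambda t}U(\theta)$ is annihilated by $\cL_b$ when
\begin{equation}\label{eq:ode}
\bigl(\partial_\theta^2+(\lambda+b)^2\bigr)\bigl(\partial_\theta^2+(\lambda-b)^2\bigr)U=0 .
\end{equation}
For $U$ and $\tilde U$ vanishing at the ends of the cross-section, the integral of $\fa_b[e^{-\lambda t}U,e^{\lambda t}\tilde U]$ over the cross-section is
\[
\fq_{b,\lambda}(U,\tilde U)=\int\bigl(U''\tilde U''-2(\lambda^2+b^2)U'\tilde U'+(\lambda^2-b^2)^2U\tilde U\bigr)\,d\theta .
\]
Take $b=\omega$ and $\lambda=z\neq0$. The even solutions of \eqref{eq:ode} are spanned by $\cos(z\pm\omega)\theta$, or by $\cos z\theta$ and $\theta\sin z\theta$ if $\omega=0$. A non-zero one satisfies $U(1/2)=U'(1/2)=0$ precisely when
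\begin{equation}\label{eq:char}
\sin z+kz=0,\qquad k=\frac{\sin\omega}{\omega},
\end{equation}
where $k=1$ for $\omega=0$. Let $X=X(\omega)$ be the least positive real part of a root of \eqref{eq:char}. The exponents of the introduction are
\[
\kappa=X(0),\qquad \delta(\omega)=X(\omega)/\omega .
\]
Let $x_0=4.4934\ldots$ be the root of $\tan x=x$ in $(\pi,3\pi/2)$, and define $\omega_0\in(\pi/2,\pi)$ by $\sin\omega_0/\omega_0=-\sin x_0/x_0$. The following facts are classical.

\begin{lem}\label{lem:roots}
If $0\leq\omega<\pi$, then \eqref{eq:char} has exactly two roots with $0<\re z<5\pi/2$, counted with multiplicity. They are non-real and conjugate for $\omega<\omega_0$, and equal to $x_0$ for $\omega=\omega_0$. For $\omega>\omega_0$ they are real and distinct, and the smaller one lies in $(\pi,x_0)$.

If $\pi\leq\omega\leq2\pi$, then $X$ is the unique solution of $\sin X/X=|k|$ in $(0,\pi]$.
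\end{lem}
\begin{proof}
With $z=x+iy$ the equation reads
\[
\sin x\cosh y=-kx,\qquad \cos x\sinh y=-ky.
\]
For $0\leq k\leq1$ there are no roots with $0<x\leq\pi/2$ or $x=5\pi/2$, and the roots in between have bounded imaginary part. Their number is therefore the same as for $k=0$, namely two. It remains to note that $-\sin x/x$ is positive only on the part $(\pi,2\pi)$ of this range, where it increases up to $x_0$ and then decreases.

If $k<0$, a non-real root satisfies $\tan x/x=\tanh y/y\in(0,1)$, which is impossible for $0<x\leq\pi$. If $k=0$ all roots are real. Finally, $\sin x/x$ decreases from $1$ to $0$ on $(0,\pi]$.
\end{proof}

Let $D\subset\Sigma_\omega$ be open, symmetric under $\theta\mapsto-\theta$, and invariant under $t\mapsto t+P$. We denote by $\cH(D)$ the closure, in the $H^2$-norm over one period, of the complex-valued smooth $P$-periodic functions which are even in $\theta$ and supported in $D$. For $s\in\mathbb{C}$ and $v,\phi\in\cH(D)$ put
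\[
\fb_s(v,\phi)=\frac1P\int_0^P\!\!\int\fa_b[e^{-st}v,e^{st}\phi]\,d\theta\,dt .
\]
We call $s$ a \emph{Floquet exponent} of $\cL_b$ on $D$ if $\fb_s(v,\cdot)=0$ for some $v\neq0$. This means that $\cL_b(e^{-st}v)=0$ in $D$.

The expression $\fb_0(v,\bar\phi)$ is an equivalent inner product on $\cH(D)$, because $v$ has zero Cauchy data on $\partial\Sigma_\omega$. No term of $\fb_s-\fb_0$ contains second derivatives of both arguments. Hence $\fb_s(v,\bar\phi)$ is represented by an operator $T(s)=I+K(s)$, where $K(s)$ is compact, polynomial in $s$, and $K(0)=0$. By the analytic Fredholm theorem, the Floquet exponents form a discrete set.

\begin{lem}\label{lem:floquet}
Suppose that $D\subset\Sigma_\omega$ has smooth boundary, and that $\cL_1$ has a Floquet exponent $s$ on $D$ with $d=\re s>0$. Then
\[
\Omega=\{e^{-t+i\theta}:(t,\theta)\in D,\ t>0\}\subset W_\omega
\]
carries a solution $u$ such that
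\begin{equation}\label{eq:slow}
\limsup_{x\to0}|x|^{-1-d}|u(x)|>0 .
\end{equation}
\end{lem}
\begin{proof}
Let $v$ be a corresponding periodic function. It is smooth up to $\partial D$ by elliptic regularity. Let $\chi(t)$ be smooth, equal to $0$ for $t\leq1$ and to $1$ for $t\geq2$, and consider $r\chi e^{-st}v$. The square of its $H^2$-norm over the $j$th period is $O(e^{-2djP})$, so truncation shows that it belongs to $H^2_0(\Omega)$. Its real or imaginary part is the required solution.
\end{proof}

\begin{lem}\label{lem:stable}
Let $s_0$ be a Floquet exponent of $\cL_1$ on $D$. Suppose that the symmetric $P$-periodic open sets $D_n$ either increase to $D$, or have the form
\[
D_n=\{(t,c_n\theta):(t,\theta)\in D\},\qquad c_n\to1.
\]
Then every neighborhood of $s_0$ contains a Floquet exponent of $\cL_1$ on $D_n$, for all large $n$.
\end{lem}
\begin{proof}
In the first case the orthogonal projections $\Pi_n$ of $\cH(D)$ onto $\cH(D_n)$ converge strongly to $I$, and we let $T_n(s)=I+\Pi_nK(s)\Pi_n$. In the second case we let $T_n(s)$ represent the form of $D_n$, pulled back to $D$. In both cases $T_n(s)$ fails to be invertible exactly at the Floquet exponents of $D_n$, and $T_n\to T$ in norm, locally uniformly in $s$.

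The inverses $T_n(s)^{-1}$ are therefore uniformly bounded on any sufficiently small circle about $s_0$, for large $n$. If infinitely many $T_n$ were invertible inside the circle, then $T_n(s_0)^{-1}$ would be bounded along a subsequence, by the maximum principle. This would make $T(s_0)$ invertible.
\end{proof}

\section{The strip and narrow wedges}

In this section we prove the following two results, by a single computation.

\begin{thm}\label{thm:SV}
For every sufficiently small $\varepsilon>0$ there are $\nu>0$ and $0<d<\kappa$ with the following property. The body
\[
B=\Bigl\{(x,y): x>0,\ |y|<\tfrac12\bigl(1-\varepsilon\cos^{16}\nu x\bigr)\Bigr\}
\]
carries a real biharmonic function $w$, smooth in $\overline B$ and with $w=|\nabla w|=0$ on the two lateral sides, such that for some $C>0$
\[
C^{-1}e^{-2d\ell}\leq\int_{B\cap\{x>\ell\}}|\nabla^2w|^2\,dx\,dy\leq Ce^{-2d\ell},\qquad \ell\geq0 .
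\]
\end{thm}

\begin{rem}
The stress field with Airy function $w$ leaves the lateral sides free of traction, and has zero resultant force and moment on every cross-section. Its strain energy density is comparable to $|\nabla^2w|^2$.
\end{rem}

\begin{thm}\label{thm:narrow}
For $0<\omega<\omega_0$ there is a simply connected Lipschitz domain $\Omega\subset W_\omega$ and a solution in $\Omega$ which satisfies \eqref{eq:slow} for some $d<\delta(\omega)$.
\end{thm}

Fix $0\leq\omega<\omega_0$. We work with $\cL_\omega$ on $\Sigma_1$, and write $\fq_\zeta=\fq_{\omega,\zeta}$. Let $z=X+i\tau$, $\tau>0$, be the root given by Lemma~\ref{lem:roots}. For non-real $\zeta$ let
\[
V_\zeta(\theta)=\frac1{4\zeta\omega}\left(\frac{\cos(\zeta-\omega)\theta}{\cos\frac{\zeta-\omega}2}-\frac{\cos(\zeta+\omega)\theta}{\cos\frac{\zeta+\omega}2}\right),
\]
understood as a limit when $\omega=0$. This is an even solution of \eqref{eq:ode} with $\lambda=\zeta$, and
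\begin{equation}\label{eq:Vdata}
V_\zeta(\tfrac12)=0,\qquad
V_\zeta'(\tfrac12)=\frac{\sin\zeta+k\zeta}{2\zeta(\cos\zeta+\cos\omega)},\qquad
V_\zeta''(\tfrac12)=1 .
\end{equation}
In particular, $V=V_z$ spans the even solutions for $\lambda=z$ which have zero Dirichlet data.

\begin{lem}\label{lem:gamma}
The number
\[
\gamma=z\,\frac{\cos z+\cos\omega}{\cos z+k}
\]
is finite, $\im\gamma>0$, and $\partial_\zeta\fq_\zeta(V,V)|_{\zeta=z}=-1/\gamma$.
\end{lem}
\begin{proof}
By \eqref{eq:char} we have $\cos z=-kz\cot z$. Thus
\[
\frac{\cos z+k}{z}=k\Bigl(\frac1z-\cot z\Bigr)=k\sum_{j=1}^\infty\Bigl(\frac1{j\pi-z}+\frac1{-j\pi-z}\Bigr)
\]
lies in the open upper half-plane, and so does $-z/(\cos z+k)$. Since $k\geq\cos\omega$, the same is true of
\[
\gamma=z-(k-\cos\omega)\frac{z}{\cos z+k}.
\]

We have $\fq_\zeta(V_\zeta,V)=0$ for all $\zeta$, since $V$ has zero Dirichlet data. Differentiate at $\zeta=z$ and write $\dot V=\partial_\zeta V_\zeta|_{\zeta=z}$. As $\dot V(\pm\frac12)=0$, integration by parts and \eqref{eq:Vdata} give
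\[
\partial_\zeta\fq_\zeta(V,V)|_{\zeta=z}=-\fq_z(\dot V,V)=-2\dot V'(\tfrac12)V''(\tfrac12)=-\frac1\gamma. \qedhere
\]
\end{proof}

\begin{lem}\label{lem:resonance}
Let $n$ be a positive integer with $n/(n+1)>\re\gamma/|\gamma|$, and let $h(\xi)=\cos^{2n}\xi$. There are $\eta\in\mathbb{R}$ and $\sigma_0<0$ such that, for small $\varepsilon>0$, the operator $\cL_\omega$ on
\[
D_\varepsilon=\Bigl\{(t,\theta):|\theta|<\tfrac12\bigl(1-\varepsilon h(\nu t)\bigr)\Bigr\},\qquad \nu=\tau+\varepsilon\eta,\quad P=2\pi/\nu,
\]
has a real Floquet exponent $X+\varepsilon\sigma_0+o(\varepsilon)$.
\end{lem}
\begin{proof}
Let $\langle\,\cdot\,\rangle$ denote the mean over a period, and put $h_0=\langle h\rangle$ and $h_2=\langle he^{\pm2i\xi}\rangle$. By the binomial theorem, $h_2/h_0=n/(n+1)$.

In the variables $\xi=\nu t$ and $y=\theta/(1-\varepsilon h(\xi))$ the space $\cH(D_\varepsilon)$ does not depend on $\varepsilon$. The form becomes a form $\fb_{\varepsilon,s}$ on this fixed space, analytic in $(\varepsilon,s)$ near $(0,X)$. By Lemma~\ref{lem:roots}, the number $X+ij\tau$, $j\in\mathbb{Z}$, solves \eqref{eq:char} only for $j=\pm1$. Expanding in Fourier series in $\xi$, we find that the null spaces of $\fb_{0,X}$ in its first and second arguments are spanned, respectively, by
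\[
v_1=e^{-i\xi}V(y),\quad v_2=\overline{v_1},\qquad\text{and}\qquad \phi_1=e^{i\xi}V(y),\quad\phi_2=\overline{\phi_1}.
\]
Set $s=X+\varepsilon\sigma$, and define the $2\times2$ matrix
\[
M_{lj}(\sigma)=\frac{d}{d\varepsilon}\fb_{\varepsilon,X+\varepsilon\sigma}(v_j,\phi_l)\Big|_{\varepsilon=0}.
\]
Split the form according to the two null spaces and their complements. The block on the null spaces is $\varepsilon M(\sigma)+O(\varepsilon^2)$, the mixed blocks are $O(\varepsilon)$, and the remaining block has a uniformly bounded inverse. Passing to the Schur complement, we see that $X+\varepsilon\sigma$ is a Floquet exponent if and only if
\begin{equation}\label{eq:reduced}
\det\bigl(M(\sigma)+O(\varepsilon)\bigr)=0 .
\end{equation}
The error is holomorphic in $\sigma$, and the bound is uniform on bounded sets.

The matrix $M$ is the sum of two contributions. The first comes from varying $s$ and $\nu$ in the straight strip. There the diagonal entries of the form are $\fq_{s+i\nu}(V,V)$ and $\fq_{s-i\nu}(\bar V,\bar V)$, and the other two entries vanish. By Lemma~\ref{lem:gamma}, this contribution is diagonal, with entries $-(\sigma+i\eta)/\gamma$ and $-(\sigma-i\eta)/\bar\gamma$.

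The second comes from moving the walls, and is given by Hadamard's variational formula \cite{Hadamard08}, which we verify. Let $w=e^{-Xt}v_j$ and $\tilde w=e^{Xt}\phi_l$. Both are annihilated by $\cL_\omega$ in $\Sigma_1$ and have zero Dirichlet data. Put
\[
J=\bigl\langle h\,w_{\theta\theta}\tilde w_{\theta\theta}|_{\theta=1/2}\bigr\rangle.
\]
On the walls $\fa_\omega[w,\tilde w]=w_{\theta\theta}\tilde w_{\theta\theta}$, so the shrinking of the domain of integration contributes $-J$. The change of variables replaces $w$ by $w+\varepsilon\dot w+O(\varepsilon^2)$, where $\dot w=h\theta w_\theta$. This function vanishes on the walls, and integration by parts yields
\[
\Bigl\langle\int\fa_\omega[\dot w,\tilde w]\,d\theta\Bigr\rangle=\Bigl\langle\bigl[\dot w_\theta\tilde w_{\theta\theta}\bigr]_{-1/2}^{1/2}\Bigr\rangle=J .
\]
The variation of $\tilde w$ also contributes $J$, so the total is $J$. By \eqref{eq:Vdata}, $J=h_0$ if $l=j$, and $J=h_2$ otherwise. Therefore
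\[
M(\sigma)=\begin{pmatrix}h_0-(\sigma+i\eta)/\gamma&h_2\\ h_2&h_0-(\sigma-i\eta)/\bar\gamma\end{pmatrix}.
\]

Choose $\eta=h_0\im\gamma$. Then $|\gamma|^2\det M(\sigma)=(\sigma-h_0\re\gamma)^2-|\gamma|^2h_2^2$, which has the simple zero
\[
\sigma_0=h_0\Bigl(\re\gamma-\frac n{n+1}|\gamma|\Bigr)<0 .
\]
By Hurwitz's theorem, \eqref{eq:reduced} has exactly one solution in a small disc about $\sigma_0$, and it tends to $\sigma_0$ as $\varepsilon\to0$. It is real, since the set of Floquet exponents is invariant under conjugation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SV}]
For $\omega=0$ we have $\gamma=z=4.2123\ldots+i\,2.2507\ldots$, so that $\re\gamma/|\gamma|<0.883<8/9$. Lemma~\ref{lem:resonance} with $n=8$ gives a real Floquet exponent $d\in(0,\kappa)$. The periodic function $v$ may then be taken real. The energy of $w=e^{-dx}v$ over a period is positive, and is multiplied by $e^{-2dP}$ from one period to the next.
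\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:narrow}]
Since $\gamma$ is not real, Lemma~\ref{lem:resonance} applies for large $n$. After scaling, $\cL_1$ has a Floquet exponent in $(0,\delta(\omega))$ on $\omega D_\varepsilon\subset\Sigma_\omega$, and we apply Lemma~\ref{lem:floquet}. The resulting domain has the form $\{0<r<1,\ |\theta|<\Theta(r)\}$, where $\Theta-\omega/2$ and $r\Theta'$ are $O(\varepsilon)$. It is simply connected, and Lipschitz for small $\varepsilon$.
\end{proof}

\section{Perforated wedges}

We now turn to the apertures for which the leading solution does not oscillate.

\begin{thm}\label{thm:perforated}
There is an angle $\omega_*>\pi$ with the following property. For $\omega_0\leq\omega<\omega_*$ there is a domain $\Omega\subset W_\omega$, whose boundary is smooth in $0<|x|<1$, and a solution in $\Omega$ which satisfies \eqref{eq:slow} for some $d<\delta(\omega)$.
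\end{thm}

\begin{rem}
For $\omega=\pi$ the solution is not $O(|x|^2)$, and so its Hessian is unbounded near the origin. The convexity assumed in \cite{MM08} can therefore not be replaced by the existence of a supporting line at the point in question.
\end{rem}

Let $\omega_0\leq\omega\leq\pi$, $\delta=\delta(\omega)$, and $0\leq\theta_0<\omega/2$. The set $F=\{(0,\pm\theta_0)\}$ consists of one or two points. Let $\Gamma\in H_0^2(\Sigma_\omega)$ be the function for which $\cL_1\Gamma$ is the sum of the unit point masses on $F$. It is even in both variables. We use the classical fact that the decay of such a function is governed by the roots of \eqref{eq:char}:
\begin{equation}\label{eq:decay}
\|\Gamma\|_{H^2(\{T<t<T+1\})}=O(e^{-d|T|})\qquad\text{for every }d<\delta,
\end{equation}
see \cite{Kondratiev67, KMR01}. Put $g(t)=\Gamma(t,\theta_0)$. Then $g(0)>0$, since it is a positive multiple of the energy of $\Gamma$. The next construction is modeled on Schoenberg's exponential splines \cite{Schoenberg73}.

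\begin{lem}\label{lem:criterion}
Suppose that $g(t)=(c+o(1))t^me^{-\delta t}$ as $t\to\infty$, where either $m=0$ and $c>2g(0)$, or $m=1$ and $c>0$. Then, for large $L$, the operator $\cL_1$ has a Floquet exponent $s\in(0,\delta)$ on
\[
D=\Sigma_\omega\setminus\{(jL,\pm\theta_0):j\in\mathbb{Z}\},\qquad P=2L .
\]
\end{lem}
\begin{proof}
By \eqref{eq:decay}, the series
\[
w(t,\theta)=\sum_{j\in\mathbb{Z}}(-1)^je^{-sjL}\,\Gamma(t-jL,\theta),\qquad 0<s<\delta,
\]
converges in $H^2$ on bounded parts of $\Sigma_\omega$. It satisfies $\cL_1w=0$ in $D$, and $w\neq0$ because $\cL_1w$ has non-zero masses at the punctures. Moreover $w(t+L,\theta)=-e^{-sL}w(t,\theta)$, so that $e^{st}w$ has period $2L$.

An element of $H^{-2}(\mathbb{R}^2)$ supported at one point is a multiple of the point mass. By duality, an $H^2$-function vanishing at a point is a limit of functions vanishing near that point. Hence $e^{st}w\in\cH(D)$ as soon as $w(0,\theta_0)=0$, and we must find a zero of the continuous function
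\[
\Phi_L(s)=w(0,\theta_0)=g(0)+\sum_{j=1}^\infty(-1)^jg(jL)\bigl(e^{sjL}+e^{-sjL}\bigr).
\]
Fix $\rho>0$, with $\rho<1$ if $m=0$, and define $s$ by $e^{sL}=\rho L^{-m}e^{\delta L}$. For large $L$ we have $0<s<\delta$, and
\[
g(jL)e^{sjL}=(c+o(1))\,j^mL^{m(1-j)}\rho^j,
\]
uniformly in $j\geq1$. It follows that, as $L\to\infty$,
\[
\Phi_L(s)\to g(0)-\frac{c\rho}{1+\rho}\quad\text{if }m=0,\qquad
\Phi_L(s)\to g(0)-c\rho\quad\text{if }m=1 .
\]
By hypothesis the limit takes both signs for admissible values of $\rho$. Thus $\Phi_L$ changes sign in $(0,\delta)$ when $L$ is large.
\end{proof}

\begin{lem}\label{lem:halfplane}
The hypothesis of Lemma~\ref{lem:criterion} holds for $\omega=\pi$ and $\sin\theta_0=1/e$.
\end{lem}
\begin{proof}
By Boggio's formula \cite{GGS10}, the Green function of the half-plane $x_1>0$ is
\begin{equation}\label{eq:boggio}
G(x,y)=\frac1{16\pi}\left(4x_1y_1-|x-y|^2\log\Bigl(1+\frac{4x_1y_1}{|x-y|^2}\Bigr)\right).
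\end{equation}
In view of \eqref{eq:transfer}, $|x|\Gamma=G(x,e^{i\theta_0})+G(x,e^{-i\theta_0})$. For $|y|=1$ we have $G(x,y)\sim x_1^2y_1^2/(2\pi)$ as $x\to0$. With $S=\sin^2\theta_0$ this gives $m=0$ and
\[
c=\frac{(1-S)^2}{\pi},\qquad g(0)=\frac{2(1-S)+S\log S}{4\pi}.
\]
Hence $\pi(c-2g(0))=S\bigl(S-1-\frac12\log S\bigr)$, which is positive for $S=e^{-2}$.
\end{proof}

\begin{lem}\label{lem:axis}
The hypothesis of Lemma~\ref{lem:criterion} holds for $\omega_0\leq\omega<\pi$ and $\theta_0=0$.
\end{lem}
\begin{proof}
The number $g(0)$ is the supremum of $w(0,0)^2/\iint\fa_1[w,w]$ over non-zero real $w\in H^2_0(\Sigma_\omega)$. It increases with $\omega$, so \eqref{eq:boggio} shows that
\begin{equation}\label{eq:g0}
g(0)\leq\frac1{4\pi}.
\end{equation}

To find $c$ we take the Fourier transform in $t$. Let $a=\omega/2$, $p=\lambda+1$ and $q=\lambda-1$. The even fundamental solutions of \eqref{eq:ode}, with $b=1$, are
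\[
U(\theta)=\frac1{8\lambda}\Bigl(\frac{\sin q|\theta|}q-\frac{\sin p|\theta|}p\Bigr)+A\cos p\theta+B\cos q\theta .
\]
The conditions $U(a)=U'(a)=0$ determine $A$ and $B$, and we obtain
\[
U(0)=\frac{2-2\cos pa\cos qa-(p/q+q/p)\sin pa\sin qa}{8\lambda\,(p\sin pa\cos qa-q\sin qa\cos pa)}=\frac{N(\lambda)}{2\lambda E(\lambda)},
\]
where
\[
N(\lambda)=\frac{\lambda^2\sin^2a-\sin^2\lambda a}{\lambda^2-1},\qquad E(\lambda)=\sin\lambda\omega+\lambda\sin\omega .
\]
Consequently,
\[
g(t)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{N(\lambda)}{2\lambda E(\lambda)}\,e^{-\lambda t}\,d\lambda .
\]
The quotient has removable singularities at $0$ and $\pm1$, and is $O(|\lambda|^{-3})$ at infinity in every vertical strip. We may therefore move the line of integration just past $\lambda=\delta$. By Lemma~\ref{lem:roots}, no other pole is crossed.

We claim that $N(\delta)>1$. Recall that $\pi<X\leq x_0$, so that $\delta>1$. Both $X-\pi$ and $\pi-\omega$ lie in $(0,\pi/2)$, and $\sin(X-\pi)=\delta\sin(\pi-\omega)$. Hence $X-\pi>\pi-\omega$, which implies that $0<\sin\delta a<\sin a$. The equation $E(\delta)=0$ also says that $\sin\delta a\,|\cos\delta a|=\delta\sin a\cos a$. Thus $|\cos\delta a|>\delta\cos a$, and
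\[
N(\delta)-1=\frac{\cos^2\delta a-\delta^2\cos^2a}{\delta^2-1}>0 .
\]

If $\omega=\omega_0$, the pole is double and $E''(\delta)=-\omega^2\sin X>0$. Then $m=1$ and $c=N(\delta)/(\delta E''(\delta))>0$. If $\omega>\omega_0$, the pole is simple, $m=0$, and
\[
c=-\frac{N(\delta)}{2\delta E'(\delta)}=\frac{N(\delta)}{2(\sin X-X\cos X)} .
\]
The function $\sin x-x\cos x$ decreases from $\pi$ to $0$ on $[\pi,x_0]$. Hence $c>1/(2\pi)$, and \eqref{eq:g0} gives $c>2g(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:perforated}]
Let $\omega_0\leq\omega\leq\pi$. The three preceding lemmas provide a punctured strip $D$ with a Floquet exponent in $(0,\delta(\omega))$. Replace the punctures by closed discs of radius $1/n$. By the first case of Lemma~\ref{lem:stable}, for large $n$ we obtain a smooth connected periodic domain in $\Sigma_\omega$ with a Floquet exponent $s$ such that $0<\re s<\delta(\omega)$.

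Fix such a domain for $\omega=\pi$, and stretch it in the $\theta$-direction. Since $\delta$ is continuous on $[\pi,2\pi]$, the second case of Lemma~\ref{lem:stable} gives the same conclusion for all $\omega$ in an interval $[\pi,\omega_*)$. Lemma~\ref{lem:floquet} completes the proof.
\end{proof}

\section{Wide wedges}

We finish by extending the range in which \eqref{eq:KO} is known to hold.

\begin{thm}\label{thm:wide}
Let $\Omega$ be an open subset of the punctured unit disc. Assume that one of the following conditions holds.
\begin{enumerate}
\item[(a)] $7\pi/6\leq\omega\leq2\pi$, and for each $r$ every component of $\Omega\cap\{|x|=r\}$ is an open arc of opening at most $\omega$.
\item[(b)] $10\pi/9\leq\omega\leq2\pi$ and $\Omega\subset W_\omega$.
\end{enumerate}
If $u$ is a solution in $\Omega$, and $f=\Delta^2u$ vanishes for $|x|<r_0$, then
\[
|u(x)|\leq C|x|^{1+\delta(\omega)}\|f\|_{L^2(\Omega)},
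\]
where $C$ depends only on $\omega$ and $r_0$.
\end{thm}

Like the proofs in \cite{KKLO84, MM08}, ours rests on the positivity of the energy with a power weight. Here $\theta$ ranges over the circle, $\delta=\delta(\omega)<1$, and $\widetilde\Omega\subset\{t>0\}$ is the image of $\Omega$ in the variables $(t,\theta)$. Put $\beta=3\delta^2-1$, and for real $V\in C_c^\infty(\widetilde\Omega)$ let
\[
\cF(V)=\iint\bigl(V_{tt}^2+2V_{t\theta}^2-2\beta V_t^2\bigr)\,dt\,d\theta+\int\fq_{1,\delta}\bigl(V(t,\cdot),V(t,\cdot)\bigr)\,dt .
\]

\begin{lem}\label{lem:coercive}
Under the hypotheses of Theorem~\ref{thm:wide} there is $c>0$, depending only on $\omega$, such that $\cF(V)\geq2c\|V_t\|_{L^2}^2$.
\end{lem}
\begin{proof}
We first note that $\fq_{1,\delta}$ is non-negative on $H^2_0(-\omega/2,\omega/2)$. Indeed, the lowest eigenvalue of $\fq_{1,\lambda}$ is continuous in $\lambda$. It is positive at $\lambda=0$, where the form is $\int|U''+U|^2$. It can vanish for $0<\lambda<1$ only if $\sin\lambda\omega=\mp\lambda\sin\omega$, the two signs corresponding to even and odd solutions of \eqref{eq:ode}. By Lemma~\ref{lem:roots}, $\sin\lambda\omega>\lambda|\sin\omega|$ for $0<\lambda<\delta$.

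Since $|k|X=\sin X\leq\pi-X$, we have $X\leq\pi/(1+|k|)$. Moreover, $|k|$ increases with $\omega$ on $[\pi,x_0]$. Evaluating at $10\pi/9$ and $7\pi/6$, we get
\begin{equation}\label{eq:Xbounds}
X<2.87\ \text{ for }\ \tfrac{10\pi}9\leq\omega\leq x_0,\qquad X<2.77\ \text{ for }\ \tfrac{7\pi}6\leq\omega\leq x_0 .
\end{equation}

Assume (a). Both $V(t,\cdot)$ and $V_t(t,\cdot)$ are supported in disjoint arcs of length at most $\omega$. The last term of $\cF$ is therefore non-negative, and Wirtinger's inequality for $V_t$ gives the assertion with $c=\pi^2/\omega^2-\beta$. This number is positive if $3X^2-\omega^2<\pi^2$. For $\omega\leq x_0$ we have $3X^2-\omega^2<3(2.77)^2-(3.66)^2<9.7$, by \eqref{eq:Xbounds}. For $\omega>x_0$ it suffices to note that $X\leq\pi$ and $\omega^2>2\pi^2$.

Assume (b). By the previous case we may suppose that $\omega\leq7\pi/6$. After a Fourier transform in $t$, it is enough to prove that
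\begin{equation}\label{eq:symbol}
\tau^4+2(Q-\beta-c)\tau^2+\fq_{1,\delta}(U,\bar U)\geq0,\qquad \tau\in\mathbb{R},
\end{equation}
for all $U\in H_0^2(-\omega/2,\omega/2)$ with $\|U\|_{L^2}=1$, where $Q=\|U'\|_{L^2}^2$. This is clear if $Q\geq\beta+c$.

The first eigenvalue of the clamped beam of unit length is $(4.7300\ldots)^4>500$, so that $\|U''\|_{L^2}^2\geq500/\omega^4$. On the other hand,
\[
\omega^4\bigl(2(1+\delta^2)\beta-(1-\delta^2)^2\bigr)=5X^4+6X^2\omega^2-3\omega^4<497 .
\]
To see the inequality, observe that the polynomial increases in $X$ and decreases in $\omega$ for $\omega>X$, and evaluate it at $X=2.87$, $\omega=3.49$. Hence, for a small $c\in(0,1)$ and all $Q<\beta+c$,
\[
\fq_{1,\delta}(U,\bar U)\geq\frac{500}{\omega^4}-2(1+\delta^2)Q+(1-\delta^2)^2\geq2(1+\delta^2)(\beta+c-Q).
\]
As $\beta+c\leq2(1+\delta^2)$, the right-hand side is at least $(\beta+c-Q)^2$. Completing the square proves \eqref{eq:symbol}.
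\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wide}]
Let $\varphi(t)$ be smooth and let $p=\varphi'$. The product of the second $t$-derivatives of $e^{-\varphi}V$ and $e^\varphi V$ is $(V_{tt}+p^2V)^2-(2pV_t+p'V)^2$. Treating the other terms similarly and integrating by parts, we find that
\begin{multline*}
\iint\fa_1[e^{-\varphi}V,e^{\varphi}V]=\iint\Bigl(V_{tt}^2+2V_{t\theta}^2+(2-6p^2)V_t^2+V_{\theta\theta}^2\\
-2(1+p^2)V_\theta^2+(1-p^2)^2V^2-8pp'VV_t-(p')^2V^2\Bigr).
\end{multline*}
For $p\equiv\delta$ this is $\cF(V)$. Given $T>0$ and $0<\varepsilon<\delta$, choose instead
\[
\varphi(t)=\delta t-\log\bigl(1+e^{\varepsilon(t-T)}\bigr).
\]
Then $p=\delta-\psi$, where $\psi=\varepsilon/(1+e^{-\varepsilon(t-T)})$. We have $0<p<\delta<1$, $\delta^2-p^2\geq\delta\psi$ and $|p'|\leq\varepsilon\psi$. The integral is thus at least
\[
\cF(V)+\iint\psi\bigl(6\delta V_t^2+2\delta V_\theta^2-8\varepsilon|VV_t|-\varepsilon^3V^2\bigr).
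\]
For each $t$, Wirtinger's inequality gives $\int V_\theta^2\,d\theta\geq\frac14\int V^2\,d\theta$. Fixing $\varepsilon$ small enough in terms of $\omega$, we conclude from Lemma~\ref{lem:coercive} that
\begin{equation}\label{eq:apriori}
\iint\fa_1[e^{-\varphi}V,e^{\varphi}V]\geq2c\|V_t\|_{L^2}^2+\frac\delta4\iint\psi V^2 .
\end{equation}

Exhaust $\Omega$ by relatively compact open subsets $\Omega_n$, and let $u_n\in H_0^2(\Omega_n)$ solve $\Delta^2u_n=f$. These are the orthogonal projections of $u$ in the energy norm, so $u_n\to u$ in $H^2$. By density, \eqref{eq:apriori} applies to $V=e^{\varphi}u_n/r$. Let $t_0=-\log r_0$, where we may assume that $r_0<1$. Since $V=0$ for $t\leq0$, formula \eqref{eq:transfer} shows that the left-hand side of \eqref{eq:apriori} is
\[
\int f\,re^{\varphi}V\,dx\leq C\|f\|_{L^2}\|V\|_{L^2(\{0<t<t_0\})}\leq C\|f\|_{L^2}\|V_t\|_{L^2},
\]
with $C$ independent of $n$ and $T$. It follows that $\iint\psi V^2\leq C\|f\|_{L^2}^2$. For $|t-T|\leq1$ both $\psi$ and $e^{\varphi-\delta T}$ are bounded below by positive constants. Letting $n\to\infty$, we obtain for $w=u/r$ that
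\[
\int_{T-1}^{T+1}\!\int w^2\,d\theta\,dt\leq Ce^{-2\delta T}\|f\|_{L^2}^2 .
\]
For $T>t_0+1$, Caccioppoli's inequality, whose constant does not depend on $\Omega$, gives the same bound for the square of the $H^2$-norm of $w$ on $|t-T|<1/2$. The Sobolev embedding then yields $|w(T,\theta)|\leq Ce^{-\delta T}\|f\|_{L^2}$. For the remaining values of $T$ we use that $\|u\|_\infty\leq C\|u\|_{H^2}\leq C\|f\|_{L^2}$.
\end{proof}

\subsection{Final Remarks}
The examples of Theorems~\ref{thm:SV} and~\ref{thm:narrow} are arbitrarily small deformations, so the strip and the narrow wedges are not even locally extremal. If $w$ is read as a stream function, Theorem~\ref{thm:SV} says that periodic constrictions of a channel can slow down the decay of Stokes eddies.

Among subdomains of $W_\omega$, the estimate \eqref{eq:KO} is now known to be false for $0<\omega<\omega_*$ and true for $\omega\geq10\pi/9$. In particular $\pi<\omega_*\leq10\pi/9$. Our proof gives no explicit value of $\omega_*$, and we have not shown that a single critical aperture separates the two regimes. The domains of Theorem~\ref{thm:perforated} are infinitely connected, and we do not know whether \eqref{eq:KO} can fail in a simply connected subdomain of the half-plane.

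\begin{thebibliography}{99}

\bibitem{Flavin74}
J.~N. Flavin, \emph{On Knowles' version of Saint-Venant's principle in two-dimensional elastostatics}, Arch. Rational Mech. Anal. \textbf{53} (1974), 366--375.

\bibitem{GGS10}
F.~Gazzola, H.-C. Grunau, and G.~Sweers, \emph{Polyharmonic boundary value problems}, Lecture Notes in Mathematics, vol. 1991, Springer, Berlin, 2010.

\bibitem{Hadamard08}
J.~Hadamard, \emph{M\'emoire sur le probl\`eme d'analyse relatif \`a l'\'equilibre des plaques \'elastiques encastr\'ees}, M\'emoires pr\'esent\'es par divers savants \`a l'Acad\'emie des Sciences \textbf{33} (1908).

\bibitem{Horgan89}
C.~O. Horgan, \emph{Decay estimates for the biharmonic equation with applications to Saint-Venant principles in plane elasticity and Stokes flows}, Quart. Appl. Math. \textbf{47} (1989), 147--157.

\bibitem{HK83}
C.~O. Horgan and J.~K. Knowles, \emph{Recent developments concerning Saint-Venant's principle}, Adv. in Appl. Mech. \textbf{23} (1983), 179--269.

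\bibitem{Knowles66}
J.~K. Knowles, \emph{On Saint-Venant's principle in the two-dimensional linear theory of elasticity}, Arch. Rational Mech. Anal. \textbf{21} (1966), 1--22.

\bibitem{Kondratiev67}
V.~A. Kondratiev, \emph{Boundary value problems for elliptic equations in domains with conical or angular points}, Trudy Moskov. Mat. Obshch. \textbf{16} (1967), 209--292.

\bibitem{KKLO84}
V.~A. Kondratiev, J.~Kop\'a\v{c}ek, D.~M. Lekveishvili, and O.~A. Oleinik, \emph{Sharp estimates in H\"older spaces and the exact Saint-Venant principle for solutions of the biharmonic equation}, Trudy Mat. Inst. Steklov. \textbf{166} (1984), 91--106.

\bibitem{KO83}
V.~A. Kondratiev and O.~A. Oleinik, \emph{Boundary-value problems for partial differential equations in non-smooth domains}, Russian Math. Surveys \textbf{38} (1983), no.~2, 1--86.

\bibitem{KMR01}
V.~A. Kozlov, V.~G. Maz'ya, and J.~Rossmann, \emph{Spectral problems associated with corner singularities of solutions to elliptic equations}, Mathematical Surveys and Monographs, vol.~85, American Mathematical Society, Providence, RI, 2001.

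\bibitem{Kuchment93}
P.~Kuchment, \emph{Floquet theory for partial differential equations}, Oper. Theory Adv. Appl., vol.~60, Birkh\"auser, Basel, 1993.

\bibitem{LLN26}
C.~Labourie, A.~Lemenant, and M.~Nahon, \emph{Regularity of planar Griffith minimizers with connected cracks through a monotonicity formula}, arXiv:2611.09562 (2026).

\bibitem{MM08}
S.~Mayboroda and V.~Maz'ya, \emph{Boundedness of the Hessian of a biharmonic function in a convex domain}, Comm. Partial Differential Equations \textbf{33} (2008), 1439--1454.

\bibitem{Moffatt64}
H.~K. Moffatt, \emph{Viscous and resistive eddies near a sharp corner}, J. Fluid Mech. \textbf{18} (1964), 1--18.

\bibitem{OY78}
O.~A. Oleinik and G.~A. Yosifian, \emph{The Saint-Venant principle in the two-dimensional theory of elasticity and boundary problems for a biharmonic equation in unbounded domains}, Siberian Math. J. \textbf{19} (1978), 813--822.

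\bibitem{Schoenberg73}
I.~J. Schoenberg, \emph{Cardinal spline interpolation}, SIAM, Philadelphia, 1973.

\bibitem{Toupin65}
R.~A. Toupin, \emph{Saint-Venant's principle}, Arch. Rational Mech. Anal. \textbf{18} (1965), 83--96.

\end{thebibliography}
\end{document}
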